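\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\as}[1]{\langle #1\rangle}

\begin{document}

\title[Diffusion and the maximum principle]{Diffusion determines the recurrent graph:\\ a proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keller, Lenz, Schmidt and Wirth proved that the heat semigroup of a connected recurrent graph, known up to order isomorphism, determines the edge weights and the measure up to a common factor. We give a short proof of this theorem from the definitions. It rests on two properties of the function $(L+\alpha)^{-1}1_x$: it is largest at $x$, and on a recurrent graph it becomes flat near $x$ as $\alpha\to0$. The two main steps of the earlier proofs, unitarity of the order isomorphism and a Liouville theorem, are not needed.
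\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Kac \cite{Kac} asked whether a planar domain can be recovered from the spectrum of its Laplacian, that is, from its heat semigroup up to unitary equivalence. By Gordon / Webb / Wolpert \cite{GWW} it cannot. Arendt \cite{Are} found that the answer becomes positive, under a mild regularity condition, when the semigroup is known up to order isomorphism. This was carried over to manifolds by Arendt / Biegert / ter Elst \cite{ABtE}, and Arendt / ter Elst \cite{AtE} gave a short proof in the compact case.

The result for weighted graphs is due to Keller / Lenz / Schmidt / Wirth. Their main theorem \cite[Theorem~7.1]{KLSW} says that
\begin{itemize}
\item on a connected recurrent graph, diffusion determines the edge weights and the measure up to one common constant.
\end{itemize}
The purpose of this note is to give a simpler proof, see Theorem~\ref{main}. As in \cite{KLSW}, the graphs need not be locally finite, the Laplacians may be unbounded, and nothing is assumed about recurrence, connectedness or boundary conditions for the second graph.

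An order isomorphism has the form $Uf=h\cdot(f\circ\tau)$, and the difficulty is to show that the scaling $h$ is constant. The proof in \cite{KLSW} has two main steps.
\begin{itemize}
\item \emph{Unitarity.} A multiple of $U$ is unitary. This uses the adjoint of $U$ and strict positivity of the heat kernel. It yields transformation formulae for the weights, from which $h$ is seen to be harmonic.
\item \emph{Liouville theorem.} Positive superharmonic functions on a recurrent graph are constant. This uses a ground state transform and a quoted characterization of recurrence by approximation of $1$ in energy. It is applied after recurrence has been transferred to the second graph.
\end{itemize}
The shortest treatment known to us is that of Lenz / Schmidt / Wirth \cite[Section~2]{LSW}, which covers general irreducible Dirichlet forms (see \cite{DW,LL} for related results on reducible forms). There $h$ is shown to be excessive in one line, but both steps remain. Unitarity is used to compare the measures and the forms, and the Liouville theorem is quoted from Kajino \cite{Kaj}, who proves it by means of the extended Dirichlet space.

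We use neither step. Instead we follow the single function $g_x=(L+\alpha)^{-1}1_x$, the potential of the point $x$. Testing its defining equation with three functions gives the following (Lemma~\ref{potential}).
\begin{itemize}
\item On every graph, $g_x$ is largest at $x$.
\item On a recurrent graph, $g_x(y)/g_x(x)\to1$ as $\alpha\to0$ for each neighbor $y$ of $x$.
\end{itemize}
Now identify the two vertex sets by $\tau$. The map $U$ sends $g_x$ to a multiple of the potential of $x$ in the second graph. Hence $hg_x$ is largest at $x$ as well, and in the limit $h(y)\le h(x)$. As $x$ and $y$ can be exchanged, $h$ is constant.

Both properties of $g_x$ are classical, and we give credits next to the proofs. What we contribute is the observation that they suffice. The argument is specific to discrete spaces and does not replace \cite{LSW} in general. The only theory it takes for granted is the correspondence between closed forms and self-adjoint operators, together with the spectral theorem.

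Section~\ref{s:graphs} fixes the setting. Sections~\ref{s:order} and~\ref{s:potentials} contain one lemma each, on order isomorphisms and on potentials. The theorem is proved in Section~\ref{s:main}, and Section~\ref{s:summable} treats summable edge weights.

\section{Graphs, forms and resolvents}\label{s:graphs}

This section recalls the definitions of \cite{KLSW}. Let $X$ be a finite or countable set and $m\colon X\to(0,\infty)$. Functions are real valued, $1_x$ is the indicator function of $x\in X$, and $\ell^2(X,m)$ carries the inner product $\as{f,u}=\sum_x f(x)u(x)m(x)$.

\medskip

\textbf{Graphs.} A \emph{graph} $(b,c)$ over $X$ consists of a function $c\colon X\to[0,\infty)$ and a symmetric function $b\colon X\times X\to[0,\infty)$ with $b(x,x)=0$ and $\sum_y b(x,y)<\infty$ for every $x$. Two points with $b(x,y)>0$ are \emph{neighbors}. The graph is \emph{connected} if any two points are joined by a finite chain of neighbors.

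\medskip

\textbf{Dirichlet forms.} Put
\[
\QQ(f,u)=\frac12\sum_{x,y\in X}b(x,y)(f(x)-f(y))(u(x)-u(y))+\sum_{x\in X}c(x)f(x)u(x).
\]
The sums converge absolutely when $\QQ(f,f)$ and $\QQ(u,u)$ are finite. A form $Q$ on $\ell^2(X,m)$ is \emph{associated to the graph} if it is a closed restriction of $\QQ$ whose domain $D(Q)$ contains every $1_x$. For such a form,
\begin{equation}\label{green}
Q(f,1_x)=\sum_{z\in X}b(x,z)(f(x)-f(z))+c(x)f(x),\qquad f\in D(Q).
\end{equation}
The closure of $\QQ$ on the finitely supported functions is denoted by $Q^{(D)}$. Every associated form is closed and therefore extends $Q^{(D)}$.

We write $Q(f)=Q(f,f)$. An associated form is a \emph{Dirichlet form} if normal contractions preserve $D(Q)$ and do not increase $Q$. We need this only for truncations:
\begin{equation}\label{cut}
f\wedge a\in D(Q)\quad\text{and}\quad Q(f\wedge a)\le Q(f)\qquad\text{for } f\in D(Q),\ a>0.
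\end{equation}

\medskip

\textbf{Resolvents.} The \emph{generator} of $Q$ is the self-adjoint operator $L\ge0$ with $D(Q)=D(L^{1/2})$ and $Q(f,u)=\as{L^{1/2}f,L^{1/2}u}$. For $\alpha>0$ let $Q_\alpha=Q+\alpha\as{\cdot,\cdot}$, which is an inner product on $D(Q)$. By the spectral theorem, $(L+\alpha)^{-1}$ is bounded and self-adjoint, and
\begin{equation}\label{resolvent}
(L+\alpha)^{-1}f=\int_0^\infty e^{-\alpha t}e^{-tL}f\,dt,\qquad
Q_\alpha\big((L+\alpha)^{-1}f,u\big)=\as{f,u}
\end{equation}
for $f\in\ell^2(X,m)$ and $u\in D(Q)$, see \cite[Section~1.3]{FOT}.

\medskip

\textbf{Recurrence.} Let $L^{(D)}$ be the generator of $Q^{(D)}$. The graph is \emph{recurrent} if
\[
G(x,y):=\int_0^\infty e^{-tL^{(D)}}1_x(y)\,dt=\infty\qquad\text{for all }x,y\in X.
\]
We use this only for $y=x$. In that case the integrand equals $\|e^{-tL^{(D)}/2}1_x\|^2/m(x)$ and so is non-negative.

\section{Structure of order isomorphisms}\label{s:order}

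An \emph{order isomorphism} is a linear bijection $U$ such that $Uf\ge0$ if and only if $f\ge0$. The following result of Lamperti type \cite{Lam} is \cite[Theorem~2.3]{KLSW}. We prove it by the standard argument with atoms of a vector lattice, which needs neither continuity nor duality.

\begin{lemma}\label{order}
Let $p\in[1,\infty)$ and let $U\colon\ell^p(X_1,m_1)\to\ell^p(X_2,m_2)$ be an order isomorphism. Then $Uf=h\cdot(f\circ\tau)$ for all $f$, with a unique bijection $\tau\colon X_2\to X_1$ and a unique $h\colon X_2\to(0,\infty)$.
\end{lemma}

\begin{proof}
Call a non-zero $f\ge0$ an atom if every $u$ with $0\le u\le f$ is a multiple of $f$. Taking $u=f(x)1_x$ shows that the atoms are exactly the positive multiples of the functions $1_x$. Both $U$ and $U^{-1}$ map atoms to atoms. Hence there are a unique bijection $\tau$ and a unique $h>0$ with $U1_{\tau(y)}=h(y)1_y$ for all $y\in X_2$. For $f\ge0$ and $s\ge0$,
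\begin{align*}
s\le f(\tau(y))&\iff s1_{\tau(y)}\le f\\
&\iff sh(y)1_y\le Uf\iff sh(y)\le Uf(y).
\end{align*}
Thus $Uf(y)=h(y)f(\tau(y))$ for $f\ge0$, and by linearity for all $f$.
\end{proof}

We call $\tau$ the \emph{bijection} and $h$ the \emph{scaling} of $U$.

\section{Potentials of points and recurrence}\label{s:potentials}

In this section $Q$ is any Dirichlet form associated to a graph $(b,c)$ over $(X,m)$, and $L$ is its generator. We establish the two properties on which the proof rests.

\begin{definition}[Potential of a point]
For $\alpha>0$, the \emph{potential} of $x\in X$ is $g_x=(L+\alpha)^{-1}1_x$. The dependence on $\alpha$ is suppressed in the notation.
\end{definition}

\begin{lemma}\label{potential}
Let $x\in X$.
\begin{itemize}
\item[(a)] For all $\alpha>0$ and $y\in X$ we have $g_x(x)>0$ and $g_x(y)\le g_x(x)$.
\item[(b)] If the graph is recurrent and $y$ is a neighbor of $x$, then $g_x(y)/g_x(x)\to1$ as $\alpha\to0$.
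\end{itemize}
\end{lemma}

\begin{proof}
Write $g=g_x$. By \eqref{resolvent},
\begin{equation}\label{test}
Q_\alpha(g,u)=m(x)u(x),\qquad u\in D(Q).
\end{equation}
In particular $m(x)g(x)=Q_\alpha(g)$, which is positive since $g\ne0$. Expanding the square gives
\begin{equation}\label{square}
Q_\alpha(g-u)=m(x)g(x)-2m(x)u(x)+Q_\alpha(u),\qquad u\in D(Q).
\end{equation}

(a) Take $u=g\wedge g(x)$. Then $u(x)=g(x)$, and \eqref{cut} together with $|u|\le|g|$ gives $Q_\alpha(u)\le Q_\alpha(g)=m(x)g(x)$. So $Q_\alpha(g-u)\le0$ by \eqref{square}, that is, $g=u\le g(x)$.

(b) Take $u=1_x$ in \eqref{test}. By \eqref{green},
\[
\sum_{z\in X}b(x,z)(g(x)-g(z))+\big(c(x)+\alpha m(x)\big)g(x)=m(x).
\]
All terms on the left are non-negative by (a). Keeping only the one with $z=y$, we get
\begin{equation}\label{flat}
0\le1-\frac{g(y)}{g(x)}\le\frac{m(x)}{b(x,y)\,g(x)}.
\end{equation}
It remains to see that $g(x)\to\infty$. Take $u=(L^{(D)}+\alpha)^{-1}1_x$. As $Q$ extends $Q^{(D)}$, we have $u\in D(Q)$ and $Q_\alpha(u)=m(x)u(x)$. Thus \eqref{square} gives $0\le m(x)(g(x)-u(x))$, and by monotone convergence
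\[
g(x)\ge u(x)=\int_0^\infty e^{-\alpha t}e^{-tL^{(D)}}1_x(x)\,dt\longrightarrow G(x,x)=\infty
\]
as $\alpha\to0$.
\end{proof}

\textbf{Remark.} The lemma belongs to classical potential theory. The truncation in (a) is the usual one for equilibrium potentials \cite[Section~2.1]{FOT}, and the last step is the usual comparison of a form with its extensions, compare \cite[Theorem~1.6.4]{FOT}. Probabilistically, $g_x(y)/g_x(x)$ is the Laplace transform of the time needed to reach $x$ from $y$. See \cite[Section~1]{Woe} for the counterpart in discrete time.

\section{Diffusion determines the weights and the measure}\label{s:main}

We now prove \cite[Theorem~7.1]{KLSW}. In that paper $c_2=0$ is assumed, and $Q_1$ is the unique Dirichlet form of the recurrent graph. We allow any $c_2$ and any associated Dirichlet form $Q_1$, so uniqueness of the form is not needed either.

\begin{theorem}[Keller / Lenz / Schmidt / Wirth]\label{main}
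Let $Q_1$ and $Q_2$ be Dirichlet forms associated to graphs $(b_1,0)$ over $(X_1,m_1)$ and $(b_2,c_2)$ over $(X_2,m_2)$, with generators $L_1$ and $L_2$. Suppose that the first graph is connected and recurrent, and that an order isomorphism $U\colon\ell^2(X_1,m_1)\to\ell^2(X_2,m_2)$, with bijection $\tau$ and scaling $h$, satisfies
\[
Ue^{-tL_1}=e^{-tL_2}U,\qquad t\ge0.
\]
Then $h$ is constant, $c_2=0$, and for some $\beta>0$ and all $y,z\in X_2$,
\[
b_1(\tau(y),\tau(z))=\beta\,b_2(y,z),\qquad m_1(\tau(y))=\beta\,m_2(y).
\]
\end{theorem}

\begin{proof}
After relabeling the points by $\tau$ we have $X_1=X_2=X$ and $Uf=hf$. Let $g_x^{(i)}=(L_i+\alpha)^{-1}1_x$. Applying the hypothesis to $1_x$ and evaluating at $y$ gives $h(y)\,e^{-tL_1}1_x(y)=h(x)\,e^{-tL_2}1_x(y)$. Integration against $e^{-\alpha t}\,dt$ yields
\begin{equation}\label{transfer}
h(y)\,g_x^{(1)}(y)=h(x)\,g_x^{(2)}(y),\qquad x,y\in X,\ \alpha>0.
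\end{equation}
Below, neighbors are taken in the first graph.

\smallskip

\emph{The scaling.} As a function of $y$, the right side of \eqref{transfer} is largest at $y=x$, by Lemma~\ref{potential}(a) for $Q_2$. So is the left side:
\begin{equation}\label{peak}
h(y)\,g_x^{(1)}(y)\le h(x)\,g_x^{(1)}(x).
\end{equation}
Let $x$ and $y$ be neighbors, divide by $g_x^{(1)}(x)$ and let $\alpha\to0$. Lemma~\ref{potential}(b) for $Q_1$ gives $h(y)\le h(x)$. Exchanging $x$ and $y$ gives equality, so $h$ is constant by connectedness. Now \eqref{transfer} says that $g_x^{(1)}=g_x^{(2)}=:g_x$ for all $x$ and $\alpha$.

\smallskip

\emph{The measure.} Both resolvents are self-adjoint, so
\[
m_i(y)\,g_x(y)=m_i(x)\,g_y(x),\qquad i=1,2.
\]
If $x$ and $y$ are neighbors and $\alpha$ is small, then $g_x(y)>0$ by Lemma~\ref{potential}. Dividing one equation by the other shows that $m_1/m_2$ takes the same value at $x$ and $y$. By connectedness, $m_1=\beta m_2$ for a constant $\beta>0$.

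\smallskip

\emph{The weights.} The two $\ell^2$-spaces therefore coincide, with inner products differing by the factor $\beta$. The resolvents are bounded and agree on every $1_x$, so $L_1=L_2$ and hence $Q_1=\beta Q_2$. By \eqref{green}, $Q_i(1_y,1_x)=-b_i(x,y)$ for $x\ne y$, which gives $b_1=\beta b_2$. Then $Q_1(1_x)=\beta Q_2(1_x)$ gives $c_2(x)=0$.
\end{proof}

\textbf{Remarks.} (a) The map $U$ enters only through \eqref{transfer}. This identity is also immediate if intertwining is stated as $UD(L_1)=D(L_2)$ and $UL_1=L_2U$. It holds as well when $U$ intertwines the semigroups on $\ell^p$ for some $p\in[1,\infty)$, because these agree with the $\ell^2$-semigroups on $1_x$. So the proof covers the $\ell^p$-version noted in \cite[Section~3]{KLSW} without change.

\smallskip

(b) Inequality \eqref{peak} is a relative of the classical bound $v(y)\ge F(y,x)v(x)$, where $v$ is positive and superharmonic and $F(y,x)$ is the probability of reaching $x$ from $y$. That bound is one route to the Liouville theorem. Here $1/h$ plays the role of $v$, but the inequality is read off from the second graph, and superharmonicity is never established or used.

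\smallskip

(c) The factor $\beta$ cannot be removed, since multiplying $b$ and $m$ by the same constant leaves the generator unchanged. For the necessity of recurrence we refer to the discussion following \cite[Theorem~7.1]{KLSW}.

\section{Application to summable edge weights}\label{s:summable}

In \cite[Section~8]{KLSW} the theorem is applied to graphs of finite total edge weight, again by way of the energy characterization of recurrence. One more test function in \eqref{test} gives this application directly.

\begin{corollary}
Theorem~\ref{main} remains true if recurrence of the first graph is replaced by $\sum_{x,y}b_1(x,y)<\infty$.
\end{corollary}

\begin{proof}
We drop the index $1$. Recurrence was used only to show that $g_x(x)\to\infty$ as $\alpha\to0$. Let $1_K$ be the indicator function of a finite set $K\ni x$. By \eqref{test} and the Cauchy--Schwarz inequality,
\[
m(x)^2=Q_\alpha(g_x,1_K)^2\le m(x)\,g_x(x)\,Q_\alpha(1_K).
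\]
Therefore
\[
\limsup_{\alpha\to0}\frac{m(x)}{g_x(x)}\le Q(1_K)=\sum_{y\in K}\sum_{z\notin K}b(y,z).
\]
As $b$ is summable, the right side tends to $0$ when $K$ increases to $X$.
\end{proof}

\end{document}
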